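\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}}\def\bfh{{\mathbf h}}\def\bfn{{\mathbf n}}
\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\dbN{{\mathbb N}}\def\dbR{{\mathbb R}}\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\grB{{\mathfrak B}}\def\grE{{\mathfrak E}}\def\grJ{{\mathfrak J}}
\def\grK{{\mathfrak K}}\def\grP{{\mathfrak P}}\def\grS{{\mathfrak S}}
\def\alp{{\alpha}}\def\bfalp{{\boldsymbol \alpha}}
\def\bet{{\beta}}\def\bfbet{{\boldsymbol \beta}}
\def\sig{{\sigma}}\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[Short shifts and the cubic Vinogradov system]{Short shifts and the inhomogeneous\\
cubic Vinogradov system}
\author{Claude}
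\date{Autonomous unpublished manuscript}

\begin{abstract}Let $B_s(X;\bfh)$ count the solutions of the system
\[
\sum_{i=1}^s(x_i^j-y_i^j)=h_j\quad (1\le j\le 3)
\]
in natural numbers not exceeding $X$. Wooley has established an asymptotic formula for
$B_s(X;\bfh)$ when $s\ge 6$ and $h_1\ne 0$, the case $s=6$ lying at the convexity barrier.
We give a short proof of this theorem, with an error term $O(X^{2s-6-1/24+\eps})$ uniform in
$\bfh$. The idea is to truncate the size of the underlying exponential sum, and to note that
the truncated sum is almost invariant under short shifts.
\end{abstract}
\maketitle

\section{Introduction} A Diophantine system of total degree six in twelve variables stands at
the limit of what the circle method can ordinarily handle. The expected main term has order
$X^6$, and square-root cancellation on the minor arcs leaves an error of the same order. Wooley
\cite{Woo2023a} overcame this convexity barrier for the inhomogeneous cubic Vinogradov system.
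Our purpose is to give a simpler proof of his theorem.\par

Some notation is needed before the theorem can be stated. Write $\dbT=\dbR/\dbZ$,
$e(z)=e^{2\pi iz}$ and $\psi(x;\bfalp)=\alp_1x+\alp_2x^2+\alp_3x^3$, and put
\[
f(\bfalp)=f(\bfalp;X)=\sum_{1\le x\le X}e(\psi(x;\bfalp)).
\]
For $s\in \dbN$ and $\bfh\in \dbZ^3$, the number of integral solutions of
\begin{equation}\label{1.1}
\sum_{i=1}^s(x_i^j-y_i^j)=h_j\quad (1\le j\le 3),
\end{equation}
with $1\le x_i,y_i\le X$, is then
\begin{equation}\label{1.2}
B_s(X;\bfh)=\int_{\dbT^3}|f(\bfalp)|^{2s}e(-\bfalp\cdot \bfh)\d\bfalp .
\end{equation}
The local factors are built from
\[
I(\bfbet)=\int_0^1e(\psi(\gamma;\bfbet))\d\gamma \quad \text{and}\quad
S(q,\bfa)=\sum_{r=1}^qe(\psi(r;\bfa)/q).
\]
With $n_j=h_jX^{-j}$, the singular integral and singular series are
\[
\grJ_s(\bfh)=\int_{\dbR^3}|I(\bfbet)|^{2s}e(-\bfbet\cdot \bfn)\d\bfbet \quad \text{and}\quad
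\grS_s(\bfh)=\sum_{q=1}^\infty A(q;\bfh),
\]
where
\[
A(q;\bfh)=\sum_{\substack{1\le a_1,a_2,a_3\le q\\ (q,a_1,a_2,a_3)=1}}
|q^{-1}S(q,\bfa)|^{2s}e(-\bfa\cdot \bfh/q).
\]

\begin{theorem}\label{theorem1.1} Let $s\ge 6$ be an integer. Then, uniformly for
$\bfh\in \dbZ^3$ with $h_1\ne 0$, one has
\begin{equation}\label{1.3}
B_s(X;\bfh)=\grJ_s(\bfh)\grS_s(\bfh)X^{2s-6}+O(X^{2s-6-1/24+\eps}),
\end{equation}
where $0\le \grJ_s(\bfh)\ll 1$ and $0\le \grS_s(\bfh)\ll 1$. Furthermore, one has
$\grJ_s(\bfh)\gg 1$ when (\ref{1.1}) has a non-singular real solution in $(0,X)^{2s}$, and
$\grS_s(\bfh)\gg 1$ when (\ref{1.1}) is soluble in $\dbZ_p$ for every prime $p$.
\end{theorem}

This is \cite[Theorem 1.1]{Woo2023a}, with an explicit error term in place of $o(X^{2s-6})$,
and with no demand that the $p$-adic solutions be primitive or non-singular. Here, as there,
the lower bound for $\grJ_s(\bfh)$ calls for a word of interpretation. The singular integral is
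a continuous function of $\bfn$ vanishing for $|n_1|\ge s$, so the real solution must be sought
inside the box, and the constant must be allowed to depend on $\bfn$. We show that this
constant is uniform on compact sets of admissible $\bfn$, and that it depends only on $s$ once
$X$ is large in terms of $\bfh$. All the other constants are independent of $\bfh$.\par

Wooley also treats the case in which $h_1=0$, $h_2\ne 0$ and $X$ is large in terms of $h_2$,
by means of a small cap estimate of Demeter, Guth and Wang \cite{DGW2020}. Given the same
input, a few further lines recover that result \cite[Theorem 1.2]{Woo2023a} as well.

\begin{theorem}\label{theorem1.2} Let $s\ge 6$ be an integer. Then (\ref{1.3}) also holds
uniformly for $\bfh\in \dbZ^3$ with $h_1=0$ and $0<|h_2|\le X^{2/3}$.
\end{theorem}

Translating all the variables in (\ref{1.1}) alters the right hand side, and averaging over
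translations therefore introduces a new exponential sum $g$. This idea, which has its roots in
\cite{Woo2012}, was applied below the critical exponent by Brandes and Hughes \cite{BH2022},
and it underlies both \cite{Woo2023a} and its sequel \cite{Woo2023b}. It underlies our proof
too. In \cite{Woo2023a} the shifts are as long as $X$, and the range of summation is restored
through $2s$ auxiliary integrations. The mean values of $|f^2g^6|$, $|f^6g^6|$ and
$|f^{10}g^6|$ are then estimated in turn, the last two by separate applications of the circle
method resting on a lemma of Br\"udern \cite{Bru1988}. A dissection into four sets of arcs and
two pruning arguments follow.\par

We work instead with the function $F=\min\{|f|,V\}$, where $V$ is slightly larger than
$X^{3/4}$, and with shifts of length at most $X^{11/12}$. Such a shift changes $|f|$ little in
mean, and truncation cannot enlarge the change, so there is no range of summation to restore.
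Since $F\le V$ everywhere, only the elementary mean value of $|f^2g^6|$ is needed. Thus we show
in \S2, without reference to any arcs, that $F^{2s}$ has a small Fourier coefficient at $\bfh$.
What remains of (\ref{1.2}) is supported where $|f|>V$, and in \S3 we confine it to a single
set of major arcs by integrating $|f|^2$ over $\alp_1$. These arcs are treated in \S4 and the
local densities in \S5, both by classical means, and without the convergence theorems of
Arkhipov \cite{Ark1984} used in \cite{Woo2023a}. Theorem \ref{theorem1.2} is proved in
\S6.\par

The sum $g$, the bound for the mean value of $|f^2g^6|$, and the exponents in the accompanying
application of H\"older's inequality are taken from \cite[Lemmata 3.1 and 4.1]{Woo2023a},
although we assume no result of that paper. Short shifts go back to van der Corput and
Vinogradov, and the separation of an exponential sum according to its size is familiar from
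Bourgain's work on discrete restriction \cite{Bou1993}. The argument of \S3 is a crude version
of the level set estimates of Baker, Chen and Shparlinski \cite[\S2]{BCS2021}. Our contribution
lies in combining the truncation with the short shift.\par

Apart from the textbook major arc estimates recalled in \S4, the proof of Theorem
\ref{theorem1.1} quotes two results. One is Vinogradov's mean value theorem in degrees two and
three, also used in \cite{Woo2023a}: for $Z\ge 1$, one has
\begin{equation}\label{1.4}
\int_{\dbT^2}|f(\alp_1,\alp_2,0;Z)|^6\d\alp_1\d\alp_2\ll Z^{3+\eps}\quad \text{and}\quad
\int_{\dbT^3}|f(\bfalp;Z)|^{12}\d\bfalp \ll Z^{6+\eps}.
\end{equation}
The first bound is classical (see \cite{BB2010} for more), and the second is
\cite[Theorem 1.1]{Woo2016}. The other result is Baker's 1982 refinement of Weyl's inequality,
stated as Lemma \ref{lemma3.1}, which replaces the two estimates of Weyl type in
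\cite{Woo2023a}. Neither result involves $\bfh$, and when $s=6$ they bound the minor arcs only
by $O(X^{6+\eps})$. The saving beyond square-root cancellation is obtained in \S2.\par

Throughout, the integer $s\ge 6$ and a real number $\tau$ with $0<\tau<1/12$ are fixed, and $X$
is large in terms of both. We put
\[
V=X^{3/4+\tau},\quad Y=\lfloor X^{11/12}\rfloor \quad \text{and}\quad L=X^{1/8}.
\]
Estimates involving $\eps$ hold for every $\eps>0$, and unless otherwise indicated, implicit
constants depend at most on $s$, $\tau$ and $\eps$. The distance from $\theta$ to the nearest
integer is $\|\theta\|$, and $\|\cdot\|_{12}$ is the norm of $L^{12}(\dbT^3)$.

\section{A truncated mean value estimate via short shifts} Put
$F(\bfalp)=\min\{|f(\bfalp)|,V\}$. The object of this section is to bound the Fourier
coefficient
\[
T(\bfh)=\int_{\dbT^3}F(\bfalp)^{2s}e(-\bfalp\cdot \bfh)\d\bfalp .
\]
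We do so in terms of the mean value
\[
U(\bfh)=\int_{\dbT^3}F(\bfalp)^{12}|g(\bfalp)|\d\bfalp ,
\]
in which
\[
g(\bfalp)=Y^{-1}\sum_{t=1}^Ye\bigl( 2h_1t\alp_2+(3h_1t^2+3h_2t)\alp_3\bigr) .
\]

\begin{lemma}\label{lemma2.1} For every $\bfh\in \dbZ^3$, one has
\[
T(\bfh)\ll X^{2s-12}U(\bfh)+X^{2s-6-1/24+\eps}.
\]
\end{lemma}

\begin{proof} When $t\in \dbZ$, the map
\[
\sig_t\bfalp=(\alp_1+2t\alp_2+3t^2\alp_3,\ \alp_2+3t\alp_3,\ \alp_3)
\]
preserves measure on $\dbT^3$, and satisfies
$\psi(x+t;\bfalp)=\psi(t;\bfalp)+\psi(x;\sig_t\bfalp)$. Let $1\le t\le Y$ and
$N=\lfloor X\rfloor$. Splitting the sum $f(\bfalp;N+t)$ first at $t$, and then at $N$, gives
\[
f(\bfalp;t)+e(\psi(t;\bfalp))f(\sig_t\bfalp)=f(\bfalp)+e(\psi(N;\bfalp))f(\sig_N\bfalp;t).
\]
The function $u\mapsto \min\{u,V\}$ does not increase distances, and hence
\[
|F(\sig_t\bfalp)-F(\bfalp)|\le \bigl| |f(\sig_t\bfalp)|-|f(\bfalp)|\bigr|
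\le |f(\bfalp;t)|+|f(\sig_N\bfalp;t)|.
\]
By (\ref{1.4}), we therefore have $\|F\circ \sig_t-F\|_{12}\ll Y^{1/2+\eps}$, and also
$\|F\circ \sig_t\|_{12}=\|F\|_{12}\ll X^{1/2+\eps}$. Since
$u^{2s}-v^{2s}\ll X^{2s-12}(u^{11}+v^{11})|u-v|$ for $0\le u,v\le X$, H\"older's inequality
yields
\begin{equation}\label{2.1}
\int_{\dbT^3}|F(\sig_t\bfalp)^{2s}-F(\bfalp)^{2s}|\d\bfalp
\ll X^{2s-12}X^{11/2+\eps}Y^{1/2}\ll X^{2s-6-1/24+\eps}.
\end{equation}

\par Now replace $\bfalp$ by $\sig_t\bfalp$ in the integral defining $T(\bfh)$. In view of
(\ref{2.1}), we obtain
\[
T(\bfh)=\int_{\dbT^3}F(\bfalp)^{2s}e(-(\sig_t\bfalp)\cdot \bfh)\d\bfalp
+O(X^{2s-6-1/24+\eps}).
\]
The average of $e((\sig_t\bfalp)\cdot \bfh)$ over $1\le t\le Y$ is
$e(\bfalp\cdot \bfh)g(\bfalp)$. The lemma follows on averaging over $t$ and using the bound
$F^{2s}\le X^{2s-12}F^{12}$.
\end{proof}

In the next lemma, and again in \S3, we make use of the orthogonality relation
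\begin{equation}\label{2.2}
\int_\dbT |f(\bfalp)|^2\d\alp_1=\lfloor X\rfloor ,
\end{equation}
which is valid for all $\alp_2$ and $\alp_3$.

\begin{lemma}\label{lemma2.2} If $h_1\ne 0$, then $U(\bfh)\ll X^{6-1/24+2\tau}$.
\end{lemma}

\begin{proof} The integral of $|Yg(\bfalp)|^6$ over $(\alp_2,\alp_3)\in \dbT^2$ is the number
of solutions of
\[
2h_1\sum_{i=1}^3(u_i-v_i)=3h_1\sum_{i=1}^3(u_i^2-v_i^2)+3h_2\sum_{i=1}^3(u_i-v_i)=0
\]
with $1\le u_i,v_i\le Y$. As $h_1\ne 0$, these equations are equivalent to
$\sum (u_i-v_i)=\sum (u_i^2-v_i^2)=0$, so by (\ref{1.4}) there are $O(Y^{3+\eps})$ solutions.
Since $F^{12}\le V^{10}|f|^2$ and $g$ does not involve $\alp_1$, we infer from (\ref{2.2}) that
\[
\int_{\dbT^3}F(\bfalp)^{12}|g(\bfalp)|^6\d\bfalp \ll V^{10}XY^{\eps-3}
\ll X^{6-1/4+10\tau+\eps}.
\]
H\"older's inequality and (\ref{1.4}) now show that
\[
U(\bfh)\le \Bigl( \int_{\dbT^3}F^{12}\d\bfalp \Bigr)^{5/6}
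\Bigl( \int_{\dbT^3}F^{12}|g|^6\d\bfalp \Bigr)^{1/6}\ll X^{6-1/24+2\tau}.\qedhere
\]
\end{proof}

\section{Large values on the minor arcs} We turn next to the points at which $F$ differs from
$|f|$. For $Q>0$, let $\grK(Q)$ be the set of $\bfalp\in \dbT^3$ for which some natural number
$q\le Q$ satisfies
\[
\|q\alp_j\|\le QX^{-j}\quad (1\le j\le 3).
\]
These sets increase with $Q$, and $\grK(X^3)=\dbT^3$. Our set of major arcs is $\grP=\grK(L)$.
For each $q$, the $j$-th inequality above restricts $\alp_j$ to a set of measure at most
$2QX^{-j}$. Hence
\begin{equation}\label{3.1}
\mes(\grP)\le 8L^4X^{-6}.
\end{equation}
Likewise, by discarding the condition on $\alp_1$ and applying (\ref{2.2}), we find that
\begin{equation}\label{3.2}
\int_{\grK(Q)}|f(\bfalp)|^2\d\bfalp \le X\cdot Q\cdot 2QX^{-2}\cdot 2QX^{-3}=4Q^3X^{-4}.
\end{equation}

\par The form of Weyl's inequality that we require is the following.

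\begin{lemma}\label{lemma3.1} Suppose that $|f(\bfalp)|\ge H>X^{3/4+\tau}$. Then there is a
natural number $q$ with
\[
q\le (X/H)^3X^\tau \quad \text{and}\quad \|q\alp_j\|\le (X/H)^3X^{\tau-j}\quad (1\le j\le 3).
\]
\end{lemma}

\begin{proof} Apply the cubic case of Baker \cite[Theorem 3]{Bak1982} to a sum of length
$\lfloor X\rfloor$. The result may also be found in \cite[Theorem 5.1]{Bak1986} and
\cite[Lemma 2.6]{BCS2021}.
\end{proof}

\begin{lemma}\label{lemma3.2} Let $\grE$ be the set of $\bfalp\in \dbT^3\setminus \grP$ with
$|f(\bfalp)|>V$. Then
\[
\int_\grE |f(\bfalp)|^{2s}\d\bfalp \ll X^{2s-6-1/24+4\tau}.
\]
\end{lemma}

\begin{proof} The set $\grE$ is the union of the sets
$\grE(Q)=\grE\cap (\grK(2Q)\setminus \grK(Q))$, with $Q=L,2L,4L,\ldots$. If
$\bfalp\in \grE(Q)$, then Lemma \ref{lemma3.1} places $\bfalp$ in
$\grK(X^{3+\tau}|f(\bfalp)|^{-3})$. But $\bfalp\notin \grK(Q)$, and so
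$|f(\bfalp)|^3<X^{3+\tau}Q^{-1}$. Together with (\ref{3.2}), this gives
\[
\int_{\grE(Q)}|f(\bfalp)|^{2s}\d\bfalp \ll X^{2s-12}(X^{3+\tau}Q^{-1})^{10/3}Q^3X^{-4}
\ll X^{2s-6+4\tau}Q^{-1/3}.
\]
It remains to sum over $Q$, noting that $L^{-1/3}=X^{-1/24}$.
\end{proof}

\section{The major arcs and the asymptotic formula} We recall three standard estimates from
\cite[Theorems 7.1, 7.2 and 7.3]{Vau1997}. Suppose that $(q,a_1,a_2,a_3)=1$, and write
$|\bfbet|=\max_j|\bet_j|$. Then
\begin{equation}\label{4.1}
S(q,\bfa)\ll q^{2/3+\eps}\quad \text{and}\quad I(\bfbet)\ll (1+|\bfbet|)^{-1/3},
\end{equation}
and when $\alp_j=a_j/q+\bet_jX^{-j}$ $(1\le j\le 3)$, one has
\begin{equation}\label{4.2}
f(\bfalp)=Xq^{-1}S(q,\bfa)I(\bfbet)+O\left( q(1+|\bfbet|)\right) .
\end{equation}
By orthogonality, the sum of $|q^{-1}S(q,\bfa)|^2$ over all $a_1$ modulo $q$ is $1$, whatever
the values of $a_2$ and $a_3$. Since $2s-2\ge 10$, it follows from (\ref{4.1}) that
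\begin{equation}\label{4.3}
A(q;\bfh)\ll q^2\cdot q^{-10/3+\eps}=q^{-4/3+\eps}\quad \text{and}\quad
|I(\bfbet)|^{2s}\ll (1+|\bfbet|)^{-4}.
\end{equation}
Thus $\grS_s(\bfh)$ and $\grJ_s(\bfh)$ converge absolutely, and both are $O(1)$.

\begin{lemma}\label{lemma4.1} For every $\bfh\in \dbZ^3$, one has
\[
\int_\grP |f(\bfalp)|^{2s}e(-\bfalp\cdot \bfh)\d\bfalp
=\grJ_s(\bfh)\grS_s(\bfh)X^{2s-6}+O(X^{2s-6-1/24+\eps}).
\]
\end{lemma}

\begin{proof} After removing common factors, we see that $\grP$ is the union of the boxes
\[
\alp_j=a_j/q+\bet_jX^{-j}\quad (1\le j\le 3),\qquad |\bfbet|\le L/q,
\]
with $1\le a_j\le q\le L$ and $(q,a_1,a_2,a_3)=1$. These boxes are disjoint, because two
distinct centres are at least $L^{-2}>2L/X$ apart in some coordinate. On each box the error in
(\ref{4.2}) is $O(L)$, so that
\[
|f(\bfalp)|^{2s}=X^{2s}|q^{-1}S(q,\bfa)I(\bfbet)|^{2s}+O(X^{2s-1}L).
\]
By (\ref{3.1}), the integral in question is therefore equal to
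\[
X^{2s-6}\sum_{q\le L}A(q;\bfh)\int_{|\bfbet|\le L/q}|I(\bfbet)|^{2s}e(-\bfbet\cdot \bfn)
\d\bfbet +O(X^{2s-7}L^5).
\]
The error here is $O(X^{2s-6-3/8})$. According to (\ref{4.3}), the inner integral is
$\grJ_s(\bfh)+O(q/L)$, and so the sum over $q$ differs from $\grJ_s(\bfh)\grS_s(\bfh)$ by
\[
\ll L^{-1}\sum_{q\le L}q^{-1/3+\eps}+\sum_{q>L}q^{-4/3+\eps}\ll L^{-1/3+\eps}
\ll X^{-1/24+\eps}.\qedhere
\]
\end{proof}

We are now ready to deduce (\ref{1.3}). Substitute $|f|^{2s}=F^{2s}+(|f|^{2s}-F^{2s})$ into
(\ref{1.2}). The term in parentheses is $|f|^{2s}+O(V^{2s})$ on $\grP$, lies between $0$ and
$|f|^{2s}$ on $\grE$, and vanishes elsewhere. Consequently,
\begin{align*}
B_s(X;\bfh)=T(\bfh)&+\int_\grP |f(\bfalp)|^{2s}e(-\bfalp\cdot \bfh)\d\bfalp \\
&+O\Bigl( V^{2s}\mes(\grP)+\int_\grE |f(\bfalp)|^{2s}\d\bfalp \Bigr) .
\end{align*}
Since $V\le X^{5/6}$, we have $V^{2s}\le X^{2s-2}$, whence
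$V^{2s}\mes(\grP)\ll X^{2s-7}$ by (\ref{3.1}). Lemmata \ref{lemma2.1}, \ref{lemma3.2} and
\ref{lemma4.1} therefore show that, for every $\bfh\in \dbZ^3$,
\begin{equation}\label{4.4}
B_s(X;\bfh)-\grJ_s(\bfh)\grS_s(\bfh)X^{2s-6}\ll X^{2s-12}U(\bfh)+X^{2s-6-1/24+4\tau}.
\end{equation}
When $h_1\ne 0$, we insert the bound of Lemma \ref{lemma2.2}. As $\tau$ may be taken
arbitrarily small, this proves (\ref{1.3}).

\section{The local densities} To finish the proof of Theorem \ref{theorem1.1}, we must verify
the lower bounds for $\grJ_s(\bfh)$ and $\grS_s(\bfh)$. Write $\bfz=(\bfx,\bfy)$, and let
$\Phi(\bfz)$ be the triple formed by the left hand sides of (\ref{1.1}). The Jacobian matrix of
$\Phi$ has columns $\pm (1,2z_i,3z_i^2)$, so $\bfz$ is non-singular precisely when it has at
least three distinct coordinates.\par

Let $\mu$ be the image under $\Phi$ of Lebesgue measure on $(0,1)^{2s}$. Its Fourier transform
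$|I(\bfbet)|^{2s}$ is integrable. By Fourier inversion, therefore, $\grJ_s(\bfh)$ is the value
at $\bfn$ of a continuous density for $\mu$, and in particular $\grJ_s(\bfh)\ge 0$. A
non-singular solution of (\ref{1.1}) in $(0,X)^{2s}$ rescales to a non-singular point
$\bfz\in (0,1)^{2s}$ with $\Phi(\bfz)=\bfn$. Adjoin $2s-3$ of the coordinate functions to
$\Phi$ so as to make the Jacobian at $\bfz$ invertible. The inverse function theorem then
provides $c>0$ such that $\mu(C)\ge c\mes(C)$ for all small cubes $C$ centred at $\bfn$, whence
$\grJ_s(\bfh)\ge c$. By continuity, this lower bound is uniform on compact sets of such
$\bfn$. On taking $\bfx=\bfy$ with distinct coordinates, we see that the density is positive
at the origin. Thus $\grJ_s(\bfh)\gg 1$ whenever $X$ is large in terms of $\bfh$.\par

The function $A(q;\bfh)$ is multiplicative in $q$, by the Chinese remainder theorem. Hence
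$\grS_s(\bfh)=\prod_p\varpi_p(\bfh)$, where by orthogonality
\[
\varpi_p(\bfh)=\sum_{l=0}^\infty A(p^l;\bfh)
=\lim_{l\to \infty}p^{3l}\mu_p(\bfh+p^l\dbZ_p^3)\ge 0,
\]
and $\mu_p$ is the image under $\Phi$ of Haar measure on $\dbZ_p^{2s}$. It follows from
(\ref{4.3}) that this formula defines a continuous function of $\bfh\in \dbZ_p^3$, and that
$\varpi_p(\bfh)=1+O(p^{-5/4})$. The product over the primes exceeding some $p_0(s)$ is thus at
least $1/2$, and it suffices to bound each $\varpi_p$ away from zero on $\Phi(\dbZ_p^{2s})$.
This set is compact, so we need only prove positivity at each of its points. Just as above, the
$p$-adic inverse function theorem shows that $\varpi_p(\Phi(\bfz))>0$ when $\bfz$ is
non-singular.\par

Suppose finally that $\bfh=\Phi(\bfz)$ with $\bfz\in \dbZ_p^{2s}$ singular. Then
$h_j=m(u^j-v^j)$ $(1\le j\le 3)$ for some distinct $u,v\in \dbZ_p$ and some integer $m$ with
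$0\le m\le s$. Form a new solution in which $m$ of the pairs $(x_i,y_i)$ equal $(u,v)$, and the
others have the shape $(w,w)$, with a fresh value of $w$ each time. If $m\le 5$, this solution
is non-singular. If $m\ge 6$, put $w_t=v+t(u-v)$. Since fourth differences annihilate cubic
polynomials, one has
\[
6(u^j-v^j)=w_{-2}^j+2w_1^j+w_2^j-4w_{-1}^j\quad (1\le j\le 3).
\]
We may therefore replace six of the pairs $(u,v)$ by $(w_{-2},w_{-1})$, $(w_2,w_{-1})$ and two
copies each of $(w_1,w_{-1})$ and $(v,v)$, and again we have a non-singular solution. Hence
$\grS_s(\bfh)\gg 1$ whenever (\ref{1.1}) is soluble in every $\dbZ_p$, and Theorem
\ref{theorem1.1} is proved.

\section{The case $h_1=0$: the proof of Theorem 1.2} The hypothesis $h_1\ne 0$ was used only
in Lemma \ref{lemma2.2}. In view of (\ref{4.4}), Theorem \ref{theorem1.2} is therefore a
consequence of the following substitute for that lemma.

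\begin{lemma}\label{lemma6.1} If $h_1=0$ and $0<|h_2|\le X^{2/3}$, then
$U(\bfh)\ll X^{6-1/24+4\tau}$.
\end{lemma}

\begin{proof} The case $\beta=3/2$ of \cite[Theorem 3.3]{DGW2020} asserts that, uniformly for
intervals $J$ of length $X^{-3/2}$, one has
\begin{equation}\label{6.1}
\int_{\dbT^2\times J}|f(\bfalp)|^9\d\bfalp \ll X^{3+\eps}.
\end{equation}
Let $\grB$ be the set of $\alp_3\in \dbT$ with $\|3h_2\alp_3\|\le X^{-7/8}$. It consists of
$3|h_2|$ intervals of total length $2X^{-7/8}$, and so is covered by
$O(|h_2|+X^{5/8})=O(X^{2/3})$ intervals of length $X^{-3/2}$. When $\alp_3\in \grB$, we use
the bound $F^{12}|g|\le V^3|f|^9$. When $\alp_3\notin \grB$, we sum the geometric progression
defining $g$ to obtain
\[
g(\bfalp)\ll (Y\|3h_2\alp_3\|)^{-1}\ll X^{-1/24}.
\]
From (\ref{6.1}) and (\ref{1.4}), we conclude that
\[
U(\bfh)\ll V^3X^{2/3}X^{3+\eps}+X^{-1/24}X^{6+\eps}\ll X^{6-1/24+4\tau}.\qedhere
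\]
\end{proof}

\end{document}
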